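\documentclass[aps,prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{An exact separation of visible and hidden anisotropy in disordered crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

The atoms of a disordered crystal often have surroundings of lower symmetry than the sites they occupy. In the cubic perovskite BaTaO$_2$N, for instance, every Ta centre binds two N atoms in a \emph{cis} arrangement, and so has $C_{2v}$ symmetry on an $O_h$ site.\cite{Camp,Johnston} Barker, Nicholas and Goodwin recently introduced a function $\gamma(\br)$ that maps how such symmetry lowering spreads into the surrounding structure.\cite{Barker} They showed that $\gamma$ vanishes when averaged over the Laue group, regarded it for this reason as hidden from the 3D-$\Delta$PDF,\cite{Weber} and calculated it from atomistic models. They also remarked that scattering data may constrain $\gamma$ indirectly. This leaves open how much of $\gamma$ an experiment fixes, and how far from a centre $\gamma$ can persist.

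Here we address both questions for crystals with occupational disorder. We separate $\gamma$ into a visible part, which is equivalent to the pair correlations, and a hidden part. For molecular crystals with bounded structure factors we find every direction in which the hidden part can vary at fixed pair correlations. For BaTaO$_2$N we prove three results. (i) The $E_g$ and $T_{1u}$ components of $\gamma$ are explicit finite sums of 3D-$\Delta$PDF peak weights, so they can be measured without an atomistic model. (ii) The remaining components are not fixed by the scattering. For the ensemble that weights all \emph{cis} configurations equally, the scattering fixes $\gamma$ at a distant site if and only if that site lies on a cubic axis. (iii) If the diffuse intensity is bounded and has a pinch point, then in every compatible model the mean magnitude of $\gamma$ decays no faster than $r^{-3}$ and faster than $r^{-3/2}$.

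Several ingredients have precedents. Symmetry-adapted functions are standard for orientational disorder,\cite{Press} site--site correlations have long been used to constrain orientational correlations in liquids,\cite{Soper} and orientation-resolved occupancy maps have been derived from interaction models fitted to diffuse scattering.\cite{Schmidt} It is also well known that structures with different higher-order correlations can scatter identically.\cite{Welberry,Baake,Stillinger} Our construction develops the triplet idea described in Ref.~\onlinecite{Welberry}. What we add is the inversion formula and a classification of the freedom that remains, including under a strict local rule.

We begin with definitions. The centres lie on a Bravais lattice with site symmetry $\mathcal G$, and each takes one of $m$ symmetry-related orientations $\omega$. Atoms occupy fixed sites with occupancies $n(\br)\in\{0,1\}$, where the label $\br$ includes the atom type. Different orientations have different occupancy patterns. An \emph{ensemble} is a probability distribution of infinite configurations that is invariant under $\mathcal G$ and lattice translations. Its scattering is fixed by the mean occupancies and the pair correlations
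\begin{equation}
C(\bs,\br)=\langle n(\bs)n(\br)\rangle-\langle n(\bs)\rangle\langle n(\br)\rangle .
\end{equation}
The average structure is the same in every local frame, so the Patterson terms in the definition of Ref.~\onlinecite{Barker} cancel. The weight of $\gamma$ at $\br$, for a centre at the origin with orientation $\omega$, is therefore
\begin{equation}
\gamma_\omega(\br)=\langle n(\br)\rangle_\omega-\langle n(\br)\rangle=\langle(m1_\omega-1)\,n(\br)\rangle .\label{def}
\end{equation}
Here $\langle\cdot\rangle_\omega$ is the conditional average, and $1_\omega$ is one if the centre has that orientation and zero otherwise. We write $\gamma=\gamma_{\omega_0}$ for a reference orientation $\omega_0$.

The orientation of a centre fixes the occupancies $n_\omega(\bs)$ of its own sites $\bs$, such as its ligands. Let $\mathcal V$ be the space of functions of $\omega$ spanned by these occupancies and the constants, and let $\mathcal H$ be its orthogonal complement. Projecting $\omega\mapsto\gamma_\omega(\br)$ onto the two spaces gives $\gamma=\gamma^{\rm vis}+\gamma^{\rm hid}$. Equivalently, we split $m1_{\omega_0}-1=f^{\rm vis}+f^{\rm hid}$ in equation~\eqref{def}. Since $f^{\rm vis}$ has the form ${\rm const}+\sum_\bs w_\bs n(\bs)$, we obtain
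\begin{align}
\gamma^{\rm vis}(\br)&=\sum_\bs w_\bs\,C(\bs,\br),\label{vis}\\
C(\bs,\br)&=\frac1m\sum_\omega n_\omega(\bs)\,\gamma_\omega(\br).\label{conv}
\end{align}
The second identity follows by conditioning on $\omega$, and $\gamma^{\rm hid}$ drops out of it by orthogonality. Thus $\gamma^{\rm vis}$ and these pair correlations determine one another.

The pair correlations also limit the size of the hidden part. Let $\lambda$ be the smallest constant such that every finite sum $X=\sum_\br u(\br)n(\br)$ has variance at most $\lambda\sum u^2$. The mean square of $f^{\rm hid}$ is $\dim\mathcal H$, so the Cauchy--Schwarz inequality gives $(\sum u\gamma^{\rm hid})^2\le\lambda\dim\mathcal H\sum u^2$. Taking $u=\gamma^{\rm hid}$ on larger and larger finite sets, and arguing likewise for $\gamma$, we find
\begin{equation}
\sum_\br\gamma^{\rm hid}(\br)^2\le\lambda\dim\mathcal H,\quad\sum_\br\gamma(\br)^2\le\lambda(m-1).\label{l2}
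\end{equation}

To see what is left free, we need a way to change $\gamma$ without changing $C$. Suppose an ensemble can be generated by drawing first a background and then the states of a set of independent \emph{units}, with each orientation and each occupancy depending on one unit at most. Write $\langle\cdot\rangle_0$ for the average over units at fixed background. The units are of two kinds. A \emph{switch} $k$ has two equally likely states $c_k=\pm1$. A \emph{hub} $j$ has finitely many equally likely states, and carries a function $\phi_j$ of them such that $|\phi_j|\le1$ and $\langle\phi_j\rangle_0=\langle\phi_jn(\br)\rangle_0=0$ for all $\br$. Assign real couplings $W_{jk}$ by a rule that respects the crystal symmetry, with $\sum_kW_{jk}^2\le1$, and set
\begin{equation}
\eta_j=\hf\,{\rm Im}\prod_k(1+{\rm i}W_{jk}c_k).
\end{equation}
Such products were used by Salem and Zygmund for lacunary Fourier series.\cite{Salem} The partial products form a martingale of modulus at most $\sqrt{\rm e}$, so they converge and $|\eta_j|<1$. Expanding them gives $\langle\eta_j\rangle_0=0$ and $\langle\eta_jc_k\rangle_0=W_{jk}/2$.

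Now draw the switches as before, and then draw the hubs independently with their probabilities multiplied by $1+\phi_j\eta_j$. The distribution of any one unit, or any two switches, is unchanged. That of a hub and a switch is multiplied by $1+\hf W_{jk}\phi_jc_k$, and that of two hubs by $1+\langle\eta_j\eta_{j'}\rangle_0\phi_j\phi_{j'}$. Because each $\phi_j$ is orthogonal to every occupancy, the mean occupancies and $C$ are exactly as before. But $\gamma$ changes by
\begin{equation}
\delta\gamma_\omega(\br)=\frac m2\Big\langle\sum_{jk}W_{jk}\langle\phi_j1_\omega\rangle_0\langle c_kn(\br)\rangle_0\Big\rangle .\label{shift}
\end{equation}

We apply this first to a molecular crystal, in which every occupancy belongs to exactly one centre. Consider the following conditions on a function $\Psi_\omega(\br)$:
\begin{enumerate}
\item[(a)] $\Psi_{g\omega}(g\br)=\Psi_\omega(\br)$ for all $g\in\mathcal G$;
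\item[(b)] $\omega\mapsto\Psi_\omega(\br)$ lies in $\mathcal H$ for every $\br$;
\item[(c)] $\Psi_\omega$ is square-summable, vanishes on the central molecule, and on each other molecule is a linear combination of differences $n_{\omega'}-n_{\omega''}$ of occupancy patterns.
\end{enumerate}
If two ensembles share the same $C$ and $\lambda<\infty$, the difference of their $\gamma$ functions satisfies (a)--(c), by equations~\eqref{def}, \eqref{vis} and \eqref{l2}. Our general result is the converse. \emph{Take any equilibrium ensemble of a molecular crystal with bounded, finite-range interactions at non-zero temperature, and any $\Psi$ satisfying (a)--(c). For all sufficiently small $|t|$ there is an ensemble with the same pair correlations whose anisotropy is $\gamma+t\Psi$.}

For the proof, take as candidates all single molecules and all pairs of molecules within interaction range. Mark each candidate independently with probability $\hf$, and keep the marked ones that lie beyond interaction range of every other marked one. Given the remaining molecules, the kept candidates are independent, and each of their states has probability bounded below. Each distribution is therefore a mixture that gives some fixed weight $\epsilon>0$ to the uniform distribution. Call a molecule \emph{free} if it is drawn from this uniform component. Any two molecules are then both free with a probability bounded below, whatever their separation.

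Make each free molecule a hub or a switch at random. A hub takes its $\phi$ at random from a finite $\mathcal G$-invariant spanning set of $\mathcal H$, scaled so that $|\phi|\le1$. A switch takes a uniformly random ordered pair $(\omega',\omega'')$, between which $c$ chooses. All these choices belong to the background. Equation~\eqref{shift} becomes a sum of terms $\frac14\kappa W\phi(\omega)[n_{\omega'}-n_{\omega''}]$, one for each position of the switch and each choice of $\phi,\omega',\omega''$. The probabilities $\kappa$ of these choices are bounded below. By (b) and (c), $\Psi$ has an expansion in the same terms with square-summable coefficients, which by (a) we may average over $\mathcal G$. Setting $W$ equal to $4t/\kappa$ times these coefficients completes the proof.

It follows that the pair correlations of such a crystal fix $\gamma$ if and only if $\mathcal H=\{0\}$. Otherwise we may choose any non-zero product of an element of $\mathcal H$ and a pattern difference, place it with amplitude $r^{-3/2}/\ln r$ on the distant molecules inside one asymmetric wedge of $\mathcal G$, and symmetrise. Starting from independent molecules, this gives a crystal with no intermolecular pair correlations at all, in which $\gamma$ decays as $r^{-3/2}/\ln r$. So the decay exponent $3/2$ implied by equation~\eqref{l2} is optimal.

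We turn now to BaTaO$_2$N, where two further difficulties arise. The 3D-$\Delta$PDF superposes correlations from different anion sublattices, and the \emph{cis} rule forbids the reorientation of a single centre. Place Ta on $\mathbb Z^3$ and the anions at the midpoints of the links. Let $n=1$ for N and $n=0$ for O, so that $\langle n\rangle=\frac13$ and $m=12$. The reference orientation $\omega_0=(+x,+y)$ has N at $\be_x/2$ and $\be_y/2$. Define
\begin{equation}
\begin{aligned}
p_\alpha&=n(\be_\alpha/2)-n(-\be_\alpha/2),\\
\sigma_\alpha&=n(\be_\alpha/2)+n(-\be_\alpha/2).
\end{aligned}
\end{equation}
The \emph{cis} rule gives $\sigma_x\sigma_y=1-\sigma_z$ and $p_x(\sigma_y+\sigma_z)=p_x$, together with their permutations. Expanding $12\cdot1_{\omega_0}-1=3(\sigma_x+p_x)(\sigma_y+p_y)-1$ then yields
\begin{align}
f^{\rm vis}&=(2-3\sigma_z)+\tfrac32(p_x+p_y),\label{fv}\\
f^{\rm hid}&=3p_xp_y+\tfrac32\big[p_x(\sigma_y-\sigma_z)+p_y(\sigma_x-\sigma_z)\big].\label{fh}
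\end{align}
The four terms transform as $E_g$, $T_{1u}$, $T_{2g}$ and $T_{2u}$, respectively. The space $\mathcal V$ is $A_{1g}+E_g+T_{1u}$, and $\mathcal H=T_{2g}+T_{2u}$ has dimension six. Using $\sigma_x+\sigma_y+\sigma_z=2$, equation~\eqref{vis} becomes
\begin{equation}
\begin{aligned}
\gamma^{\rm vis}(\br)={}&3\big[C(\be_x/2,\br)+C(\be_y/2,\br)\big]\\
&-\tfrac32\big[C(\be_z/2,\br)+C(-\be_z/2,\br)\big].
\end{aligned}\label{bvis}
\end{equation}

The measured 3D-$\Delta$PDF has a peak at each anion--anion vector $\bd$. In units of the squared O/N scattering contrast its weight is
\begin{equation}
D(\bd)=\sum_\alpha C(\be_\alpha/2,\,\be_\alpha/2+\bd),\label{D}
\end{equation}
where terms are omitted if the second argument is not an anion site. The scale is fixed by $D(0)=\frac23$. Result (i) is that \emph{in every cis ensemble, each term of equation~\eqref{bvis} is a finite linear combination of values of $D$.}

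If $\bs$ and $\br$ lie on perpendicular links, two terms contribute to $D(\br-\bs)$. Inversion symmetry makes them equal, so
\begin{equation}
C(\bs,\br)=\hf D(\br-\bs).\label{perp}
\end{equation}
For parallel links $\bd$ is an integer vector, and $D=C_x+C_y+C_z$, where $C_\alpha(\bd)$ denotes term $\alpha$ of equation~\eqref{D}. We must separate these three terms. The six occupancies around the Ta at $\bd+\be_x$ have a fixed sum, so their covariances with $n(\be_x/2)$ add to zero. With equation~\eqref{perp}, this reads $C_x(\bd)+C_x(\bd+\be_x)=-J(\bd)$, where
\begin{equation}
J(\bd)=\hf\sum_{\beta=y,z}\sum_\pm D\big(\bd+\hf\be_x\pm\hf\be_\beta\big).
\end{equation}
Since $C_x$ is even in $x$, summing this recurrence gives
\begin{align}
C_x(x,y,z)&=(-1)^{x+y+z}\big[B(y,z)+K(x,y,z)\big],\label{Cx}\\
K(x,y,z)&=\sum_{l=0}^{|x|-1}(-1)^{l+y+z}J(l,y,z),
\end{align}
with $B$ still unknown. Cubic symmetry gives $B(y,z)=B(z,y)$, $C_y(x,y,z)=C_x(y,x,z)$ and $C_z(x,y,z)=C_x(z,x,y)$. Inserting these into $D=C_x+C_y+C_z$ at $z=0$ shows that the measurable quantity
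\begin{equation}
U(x,y)=(-1)^{x+y}D(x,y,0)-K(x,y,0)-K(y,x,0)
\end{equation}
equals $B(x,y)+B(x,0)+B(y,0)$. In particular $U(0,0)=3B(0,0)$ and $U(x,0)=2B(x,0)+B(0,0)$. Hence
\begin{equation}
B(x,y)=U(x,y)-\hf\big[U(x,0)+U(y,0)\big]+\tfrac13U(0,0),\label{B}
\end{equation}
which completes the inversion. No assumption about energetics or the decay of correlations has been made.

On the cubic axes this recovers the whole of $\gamma$. For $\br$ on the $x$ axis, $\gamma_\omega(\br)$ is unchanged by the operations that fix that axis. It therefore depends only on whether $\omega$ has N at $+\be_x/2$, at $-\be_x/2$ or at neither, and any such function lies in $\mathcal V$. The other axes are equivalent. For example, equation~\eqref{bvis} reduces to $\gamma(x+\hf,0,0)=3C_x(x,0,0)$, or
\begin{equation}
\gamma(x+\hf,0,0)=(-1)^x\Big[\tfrac23+6\sum_{l=0}^{|x|-1}(-1)^lD(l+\hf,\hf,0)\Big].
\end{equation}
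As a check, the \emph{cis} rule gives $D(\hf,\hf,0)=2(\frac1{12}-\frac19)=-\frac1{18}$. Then $\gamma(\frac32,0,0)=-\frac13$, which correctly forbids a linear N--Ta--N unit at the neighbouring centre.

For result (ii), we define an \emph{equal-weight ensemble} as any limit, for large even $L$, of the uniform distribution over \emph{cis} configurations of a periodic $L\times L\times L$ supercell. A plaquette $P$ is a square of four links, and $\pi_P$ is the pattern that equals $\pm1$ alternately on its four anions and zero elsewhere. Call $P$ \emph{remote} if each of its corners has a coordinate of magnitude at least six. \emph{Let $\Psi$ satisfy (a) and (b), and let each $\Psi_\omega$ be a combination of remote $\pi_P$ with square-summable coefficients. For all sufficiently small $|t|$ there is a cis ensemble with exactly the scattering of the equal-weight ensemble, whose anisotropy is $\gamma+t\Psi$.}

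The plaquette condition is natural, because any change in $\gamma_\omega$ must sum to zero around each Ta. If links are directed from even to odd Ta sites, such a change is a conserved flow. A conserved flow of finite support outside the cube $(-6,6)^3$ is a sum of closed loops. Since that region is simply connected, it is also a combination of remote plaquettes. Every such change that satisfies (a) and (b) is therefore realised.

To prove the statement we need switches and hubs that respect the \emph{cis} rule. A switch is a plaquette on which N and O alternate, with the second N of each corner normal to the plaquette. Exchanging N and O around it preserves the rule, and $\langle c\,n\rangle_0=\pi_P/2$.

For the hub, divide the Ta sites into cubes $\{2i,2i+1\}\times\{2j,2j+1\}\times\{2l,2l+1\}$. The \emph{standard filling} puts N on the $x$ and $y$ links within each cube, forming two closed squares. In the box $\Lambda=\{-2,-1,0,1\}^3$, modify this filling by turning the cube $\{-2,-1\}\times\{0,1\}\times\{0,1\}$ so that its squares are normal to $x$. Then N and O alternate around each of the two closed loops
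\begin{equation}
\begin{gathered}
(0,0,0),(1,0,0),(1,0,1),(0,0,1),(\bar1,0,1),(\bar1,0,0);\\
(0,0,0),(0,1,0),(0,1,\bar1),(0,0,\bar1).
\end{gathered}
\end{equation}
The loops meet only at the origin. At every other site of either loop, the second N is normal to the plane of that loop. Exchanging N and O around either loop, or both, takes the origin from $(+x,+y)$ to $(-x,+y)$, $(+x,-z)$ or $(-x,-z)$, so the rule is preserved everywhere. Label the four states by one sign for each loop, $a$ and $b$, with $a=b=1$ initially. No occupancy depends on both signs, so we have a hub with $\phi=ab$. Only the orientation at the origin depends on both, and there $\langle\phi1_\omega\rangle_0=\nu(\omega)/4$, where
\begin{equation}
\nu=p_x\big[n(\be_y/2)-n(-\be_z/2)\big]\in\mathcal H .
\end{equation}
Subtracting from $\nu$ its image under $y\to-y$ gives $p_xp_y$. Adding its image under the diad along $x$ gives $p_x(\sigma_y-\sigma_z)$. Hence the $O_h$ images of $\nu$ span $\mathcal H$.

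Next we show that this hub and a switch on any remote $P$ occur together with probability bounded below. Fill a unit cube that has $P$ as a face with two N squares perpendicular to $P$, so that $P$ is a switch. Enlarge this cube, one direction at a time, to a translate $\Lambda'$ of $\Lambda$ by a vector with even components. Each added layer has even sides and can be filled with N squares. Because $P$ is remote, $\Lambda'$ is disjoint from $\Lambda$. No N link leaves either box, so these fillings of the two boxes are exactly as likely as the standard filling of both.

We bound that probability by reflection positivity.\cite{FILS} A mirror plane at a half-integer coordinate, with its partner $L/2$ away, cuts the supercell in two. Given the anions on the planes, the halves are independent and have mirror-image distributions. By Cauchy--Schwarz, an event of probability $\rho$ in one half therefore occurs together with its image with probability at least $\rho^2$. Start from orientation $\omega_0$ at the origin, for which $\rho=1/12$. Reflections at $+\hf$ and then $-\hf$ in each direction give the standard filling of $\Lambda$. A third reflection can copy the interval $\{-2,\dots,1\}$ by any even shift of magnitude at least four, and a shift of $\pm4$ also covers one of $\pm2$. So nine reflections suffice to cover both $\Lambda$ and $\Lambda'$, and the probability is at least $12^{-512}$ for every $P$.

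Now take as candidates all plaquettes and all space-group images of the hub, and mark each independently with probability $\hf$. A marked candidate becomes a unit if it shares no Ta site with another marked candidate and its sites are in one of its allowed states. Changing the state of a unit alters only the orientations of its own sites. This preserves both the list of units and the equal-weight distribution, so the states are independent and uniform given everything else. Each candidate overlaps a bounded number of others. The probability $\kappa_P$ that the hub at the origin and a remote $P$ are both units is thus bounded below. Coupling them with strength $W_P$, and all their images likewise, equation~\eqref{shift} gives
\begin{equation}
\delta\gamma_\omega(\br)=\tfrac34\sum_{g\in O_h}\nu(g^{-1}\omega)\,\psi(g^{-1}\br),\label{bshift}
\end{equation}
where $\psi=\sum_P\kappa_PW_P\pi_P$. Up to a small scale factor, $\psi$ can be any square-summable combination of remote plaquettes. Finally, (b) lets us expand $\Psi_\omega(\br)=\sum_{\mu=1}^6\nu(g_\mu^{-1}\omega)\psi_\mu(\br)$, where each $\psi_\mu$ is a combination of the $\Psi_\omega$. Averaging over $O_h$ leaves $\Psi$ unchanged by (a), and brings it to the form~\eqref{bshift} with $\psi(\br)=\frac1{36}\sum_\mu\psi_\mu(g_\mu\br)$. This proves the statement.

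It follows that \emph{at an anion site with a coordinate of magnitude at least seven, this scattering fixes $\gamma(\br)$ if and only if $\br$ lies on a cubic axis.} The axes were treated above. For any other site, choose a plaquette $P$ through $\br$ that contains no other $O_h$ image of $\br$. (In axes where $\br=(h+\hf,k,l)$ with $h\ge0$ and $k>0$, take the plaquette on the $+y$ side of $\br$, or on the $-y$ side if $k=h$.) This plaquette is remote, so $\Psi_\omega(\br')=\sum_gf^{\rm hid}(g^{-1}\omega)\pi_P(g^{-1}\br')$ is allowed. Up to sign, $\Psi_{\omega_0}(\br)$ is the sum of $f^{\rm hid}(g^{-1}\omega_0)$ over the operations that fix $\br$. These are the identity and at most one mirror. By equation~\eqref{fh}, $f^{\rm hid}$ equals $6$ at $\omega_0$ and is never less than $-3$, so the sum is non-zero.

The same hub gives a pair of \emph{cis} ensembles that can be compared by hand. Take the half of $\Lambda$ with $y\in\{0,1\}$, which has 32 sites and contains the hub. It also contains a switch $c$ on the plaquette $\{1\}\times\{0,1\}\times\{-2,-1\}$. Tile space with independent copies of this box, and average over the space group. In one ensemble choose $(a,b,c)$ uniformly subject to $abc=1$, and in the other subject to $abc=-1$. The signs are pairwise independent in both, so the scattering is identical. Yet the two values of $\gamma(1,\hf,-2)$ differ by $12\cdot\frac1{32}\cdot\frac1{48}\cdot2\cdot\frac18=\frac1{512}$.

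Result (iii) concerns the range of the anisotropy. Let $I(\mathbf Q)=\sum_\bd D(\bd){\rm e}^{{\rm i}\mathbf Q\cdot\bd}$ be the diffuse intensity, and let $\bar\gamma(R)$ be the mean of $|\gamma|$ over anion sites with $R<r<2R$. We say that $\mathbf Q_0$ is a pinch point if $I(\mathbf Q_0+\mathbf q/R)$ tends, as $R\to\infty$, to a non-constant function $I_0$ of the direction of $\mathbf q$. \emph{If $I\le I_{\max}$ everywhere, then every cis ensemble with this scattering obeys}
\begin{equation}
\sum_\br\gamma(\br)^2\le11I_{\max},\qquad\sum_\br\gamma^{\rm hid}(\br)^2\le6I_{\max},\label{sum}
\end{equation}
\emph{and hence $R^{3/2}\bar\gamma(R)\to0$. If $I$ also has a pinch point, then $\bar\gamma(R)\ge AR^{-3}$ for all large $R$, with $A>0$ depending only on $I$.}

For the upper bounds, $\lambda$ is the supremum over $\mathbf Q$ of the largest eigenvalue of the $3\times3$ structure factor matrix of the anion sublattices. This matrix is positive semidefinite, so its eigenvalues are at most its trace. The trace is the mean of $I$ over the eight points $\mathbf Q+2\pi(h,k,l)$ with $h,k,l\in\{0,1\}$, since this mean removes all non-integer $\bd$. Thus $\lambda\le I_{\max}$, and equation~\eqref{sum} follows from equation~\eqref{l2}. Applying Cauchy--Schwarz to the tail of the sum gives the limit.

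For the lower bound, the Fourier transform of $I_0$ is a homogeneous distribution of degree $-3$. If it vanished on the shell $1<r<2$ it would be a multiple of $\delta(\br)$, and $I_0$ would be constant. So there is a smooth function $\chi(\br)=\int\hat\chi(\mathbf q){\rm e}^{{\rm i}\mathbf q\cdot\br}{\rm d}^3q$, compactly supported within that shell, for which $\int I_0\hat\chi\,{\rm d}^3q\ne0$. By dominated convergence this integral is the limit of
\begin{equation}
\int I(\mathbf Q_0+\mathbf q/R)\,\hat\chi(\mathbf q)\,{\rm d}^3q=\sum_\bd D(\bd)\,{\rm e}^{{\rm i}\mathbf Q_0\cdot\bd}\chi(\bd/R).
\end{equation}
Hence the sum of $|D|$ over the support of $\chi(\bd/R)$ stays bounded away from zero. By equations~\eqref{conv} and \eqref{D}, each $D(\bd)$ is a sum of at most twelve terms $\gamma_\omega(\be_\alpha/2+\bd)/12$. For large $R$, that sum of $|D|$ is therefore at most $\sum_{R<r<2R}|\gamma(\br)|$. Dividing by the number of sites in the shell gives the result. In particular, a pinch point rules out any finite decay length for $\gamma$.

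The scattering of the equal-weight ensemble cannot guarantee a decay exponent larger than $3/2$. In equation~\eqref{bshift}, give $\psi$ coefficients of magnitude $r^{-3/2}/\ln r$ on a positive density of link-disjoint remote plaquettes inside the wedge $x>y>z>0$. The images of the wedge are disjoint, so $\delta\gamma=\frac34\psi$ there. Since $|\gamma+\delta\gamma|+|\gamma-\delta\gamma|\ge2|\delta\gamma|$, the sign on each plaquette can be chosen so that $\sum|\gamma+\delta\gamma|\ge\sum|\delta\gamma|$ over its four anions. The resulting ensemble has the same scattering, and $\bar\gamma(R)\ge{\rm const}\times R^{-3/2}/\ln R$.

Two consequences of the separation are worth noting. First, further symmetry can remove the hidden part altogether. For the six two-in-two-out states of a spin-ice tetrahedron, $\mathcal H$ consists of the zero-mean functions that are even under spin reversal. These are uncorrelated with any spin in a reversal-symmetric ensemble, so $\gamma$ is fixed entirely by the site-resolved spin pair correlations. This is akin to Clapp's exact relations for AB alloys.\cite{Clapp} Second, displacements can enlarge $\mathcal V$. If Ta moves off-centre along its local diad, the occupancies of its twelve split positions are the functions $1_\omega$ themselves. Then $\mathcal H=\{0\}$, although exploiting this would require the split positions to be resolved.

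Our results assume fixed atomic sites and exact data, and for BaTaO$_2$N an exact \emph{cis} rule. The amplitudes $t$ guaranteed by the proofs are very small, and we have not determined the largest possible ones. Coulomb-phase theory\cite{Henley} leads one to expect bounded scattering with pinch points in the equal-weight ensemble, but we have not proved this; in result (iii) it is a hypothesis to be checked against the data. Within these limits, the $\gamma$ function of an atomistic model can be divided by symmetry into two parts. Its $E_g$ and $T_{1u}$ components can be tested directly against experiment using equations~\eqref{bvis}--\eqref{B}. Its $T_{2g}$ and $T_{2u}$ components are bounded by the experiment, but their form depends on the assumptions of the model.

\begin{thebibliography}{14}

\bibitem{Camp} P.~J. Camp, A. Fuertes, and J.~P. Attfield, J. Am. Chem. Soc. \textbf{134}, 6762 (2012).

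\bibitem{Johnston} H. Johnston, A.~P. Black, P. Kayser, J. Or\'o-Sol\'e, D.~A. Keen, A. Fuertes, and J.~P. Attfield, Chem. Commun. \textbf{54}, 5245 (2018).

\bibitem{Barker} H. Barker, T.~C. Nicholas, and A.~L. Goodwin, arXiv:2610.36104 (2026).

\bibitem{Weber} T. Weber and A. Simonov, Z. Kristallogr. \textbf{227}, 238 (2012).

\bibitem{Press} W. Press and A. H\"uller, Acta Cryst. A \textbf{29}, 252 (1973).

\bibitem{Soper} A.~K. Soper, C. Andreani, and M. Nardone, Phys. Rev. E \textbf{47}, 2598 (1993).

\bibitem{Schmidt} E.~M. Schmidt, J.~M. Bulled, and A.~L. Goodwin, IUCrJ \textbf{9}, 21 (2022).

\bibitem{Welberry} T.~R. Welberry and B.~D. Butler, J. Appl. Cryst. \textbf{27}, 205 (1994).

\bibitem{Baake} M. Baake and U. Grimm, Phys. Rev. B \textbf{79}, 020203 (2009).

\bibitem{Stillinger} F.~H. Stillinger and S. Torquato, J. Chem. Phys. \textbf{150}, 204125 (2019).

\bibitem{Salem} R. Salem and A. Zygmund, Proc. Natl. Acad. Sci. U.S.A. \textbf{33}, 293 (1947).

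\bibitem{FILS} J. Fr\"ohlich, R. Israel, E.~H. Lieb, and B. Simon, Commun. Math. Phys. \textbf{62}, 1 (1978).

\bibitem{Clapp} P.~C. Clapp, Phys. Rev. \textbf{164}, 1018 (1967).

\bibitem{Henley} C.~L. Henley, Annu. Rev. Condens. Matter Phys. \textbf{1}, 179 (2010).

\end{thebibliography}

\end{document}
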